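\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bi}{{\overline \imath}}
\newcommand{\bj}{{\overline \jmath}}
\newcommand{\bq}{{\overline q}}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\diag}{diag}

\title[Generic self-affine sets with holes]{A short proof of the dimension asymptotics for generic self-affine sets with holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Remove from a generic self-affine set all points whose symbolic orbit visits a given cylinder. Koivusalo and Rams found the asymptotics of the resulting loss of dimension as the cylinder shrinks to a point. They did so for diagonal matrices, and for systems with a strong-Gibbs K\"aenm\"aki measure whose pressure is differentiable at its zero. We give one short proof for both cases. The escape rate is computed by comparing consecutive survival probabilities, with no perturbation theory, and a comparison of three chords of a convex function turns it into the loss of dimension.
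\end{abstract}

\maketitle

\section{Introduction}

The theory of open dynamical systems goes back to Pianigiani and Yorke \cite{PY}, who asked how mass leaks out of a chaotic system in which a hole has been made. Two numbers describe the effect of the hole. One is the escape rate, the exponential rate of decay of the measure of the points that have not yet fallen in. The other is the dimension deficit, the difference between the dimension of the whole space and that of the survivor set of points that never fall in.

In conformal expanding systems both numbers are asymptotically proportional to the measure of a small hole, with a constant that depends on whether the hole shrinks to a periodic point \cite{KL, BY, FP}. For Gibbs measures this was shown by Ferguson and Pollicott \cite{FP}, using the spectral perturbation theory of Keller and Liverani \cite{KL}. Probabilistic proofs of the escape rate formula, based on cutting time into long blocks, were later given for more general mixing systems in \cite{HY, DHY}.

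Self-affine sets are harder, since their dimension is governed by a potential that is only submultiplicative. Carpets with holes were studied in \cite{FJR}, and recently, with moving holes, in \cite{KMS}. For generic self-affine sets the asymptotics of the deficit were found by Koivusalo and Rams \cite[Theorems 2.1, 2.2 and 4.11]{KR}. Their proof takes the escape rate formula from \cite{FP} and continues in two different ways. For diagonal matrices it tracks the digit frequencies that maximize the pressure with and without the hole. For strong-Gibbs measures it shows that one-sided derivatives of convex functions converge.

In this article we reprove these three results, as Theorems \ref{thm:ordered}, \ref{thm:gibbs} and \ref{thm:diagonal}, from two elementary propositions. Proposition \ref{prop:escape} obtains the escape rate by estimating the probability of falling into the hole in a single step, given survival so far. It needs neither perturbed operators nor block decompositions. Proposition \ref{prop:chord} passes to the dimension by one chain of inequalities, and replaces both arguments of \cite{KR}. We quote only the almost sure dimension formula of \cite{KV} and textbook facts, chiefly two properties of Gibbs measures that are trivial in the diagonal case.

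Several ideas are borrowed. The splitting of the diagonal pressure according to permutations is from \cite[Section 4]{KR}, and the use of convexity is from \cite[Section 5]{KR}. The induction in Step 1 of Proposition \ref{prop:escape} is the one behind the Lov\'asz local lemma \cite{EL}; see \cite{Ro} for related counting arguments for forbidden words. The device in Step 2 of discarding the points that return to the hole after one period comes from extreme value theory \cite{FFT}.

\section{Set-up and notation}\label{sec:setup}

Fix $k\ge2$ invertible $d\times d$ matrices $A_1,\dots,A_k$ with $\|A_i\|<\frac12$, and let $v_1,\dots,v_k\in\R^d$. Let $\Sigma=\{1,\dots,k\}^\N$, with the left shift $\sigma$, and let $\Sigma_n=\{1,\dots,k\}^n$. For a finite word $\bi=i_1\dots i_n$ we write $|\bi|=n$ and $A_\bi=A_{i_1}\cdots A_{i_n}$, and call the set $[\bi]$ of sequences beginning with $\bi$ an \emph{$n$-cylinder}. The first $n$ symbols of $x\in\Sigma$ form the word $x|_n$. The self-affine set of the maps $A_i+v_i$ is
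\[
\Lambda=\pi(\Sigma),\qquad\text{where}\quad \pi(x)=\sum_{n\ge1}A_{x|_{n-1}}v_{x_n}.
\]

Let $\alpha_1(A)\ge\dots\ge\alpha_d(A)$ be the singular values of $A$. The \emph{singular value function} is
\[
\phi^t(A)=\alpha_1(A)\cdots\alpha_{j-1}(A)\,\alpha_j(A)^{t-j+1}\qquad(j-1\le t\le j,\quad j=1,\dots,d),
\]
and $\phi^t(A)=|\det A|^{t/d}$ for $t\ge d$. It is submultiplicative \cite{Fa}, so the \emph{pressure} satisfies
\begin{equation}\label{eq:pressure}
P(t):=\lim_{n\to\infty}\frac1n\log\sum_{\bi\in\Sigma_n}\phi^t(A_\bi)=\inf_{n}\frac1n\log\sum_{\bi\in\Sigma_n}\phi^t(A_\bi).
\end{equation}
The function $P$ is continuous and strictly decreasing, and has a unique zero $s>0$. We assume throughout that $s\le d$, as is implicit in \cite{KR} (see Remark \ref{rem:large}), and put
\[
m=\lceil s\rceil .
\]
A \emph{K\"aenm\"aki measure} \cite{Ka} is a $\sigma$-invariant probability measure $\mu$ whose entropy $h_\mu$ satisfies $h_\mu+\lim_n\frac1n\int\log\phi^s(A_{x|_n})\,d\mu(x)=P(s)=0$.

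By a \emph{multiplicative potential} we mean, as in the setting of \cite{FP}, a H\"older continuous function $\psi:\Sigma\to(0,\infty)$ together with its products $\psi_n=\prod_{j=0}^{n-1}\psi\circ\sigma^j$. An invariant probability measure $\mu$ is a \emph{Gibbs measure} for $\psi$ if the ratios $\mu[x|_n]/\psi_n(x)$ are bounded away from $0$ and $\infty$. In particular, $\psi$ is normalized to have pressure zero. The Bernoulli measure with positive weights $(p_1,\dots,p_k)$ is Gibbs for $\psi(x)=p_{x_1}$. A Gibbs measure is \emph{strong-Gibbs} if it is also $s$-semiconformal, that is, if for some $K\ge1$ and all finite words $\bi$,
\begin{equation}\label{eq:semi}
K^{-1}\phi^s(A_\bi)\le\mu[\bi]\le K\phi^s(A_\bi).
\end{equation}

Fix a point $\bq\in\Sigma$. For $q\in\N$, the \emph{hole} and the \emph{survivor set} are
\[
U_q=[\bq|_q]\qquad\text{and}\qquad\Lambda_q=\pi\{x\in\Sigma\mid\sigma^j(x)\notin U_q\text{ for all }j\ge0\}.
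\]
Given a Gibbs measure $\mu$ for $\psi$, set
\begin{equation}\label{eq:theta}
\theta(\mu)=\begin{cases}1,&\text{if $\bq$ is not periodic},\\ 1-\psi_\ell(\bq),&\text{if $\bq$ is periodic with least period $\ell$}.\end{cases}
\end{equation}
The number $\psi_\ell(\bq)$ is written $\psi(\bq|_\ell)$ in \cite{KR}. For a Bernoulli measure it equals $\mu[\bq|_\ell]$.

We now state the results, writing $\dim$ for Hausdorff dimension. The general diagonal case needs more notation and appears as Theorem \ref{thm:diagonal}; the first statement is a special case of it.

\begin{theorem}\label{thm:ordered}
Suppose that $A_i=\diag(a^i_1,\dots,a^i_d)$ with $|a^i_1|\le\dots\le|a^i_d|$ for every $i$. Let $\mu$ be the K\"aenm\"aki measure, which is Bernoulli with weights $\phi^s(A_i)$. Then for Lebesgue almost all $(v_1,\dots,v_k)\in\R^{dk}$,
\[
\lim_{q\to\infty}\frac{\dim\Lambda-\dim\Lambda_q}{\mu(U_q)}=\frac{\theta(\mu)}{Z},\qquad\text{where}\quad Z=-\sum_{i=1}^k\phi^s(A_i)\log\alpha_m(A_i).
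\]
\end{theorem}

\begin{theorem}\label{thm:gibbs}
Suppose that $P$ is differentiable at $s$ and that the K\"aenm\"aki measure $\mu$ is strong-Gibbs. Then for Lebesgue almost all $(v_1,\dots,v_k)\in\R^{dk}$,
\[
\lim_{q\to\infty}\frac{\dim\Lambda-\dim\Lambda_q}{\mu(U_q)}=-\frac{\theta(\mu)}{P'(s)}.
\]
\end{theorem}

Below, the symbols $o(\cdot)$ and $\sim$ refer to the limit $q\to\infty$; the latter means that the ratio of the two sides tends to $1$.

\section{The pressure formula, the escape rate and convexity}

Let $\Sigma_{n,q}$ consist of the words in $\Sigma_n$ that do not contain $\bq|_q$ as a subword. These are exactly the initial segments of length $n$ of surviving sequences, because such a word can be continued by repeating a symbol different from the last symbol of $\bq|_q$. The \emph{reduced pressure}
\[
P_q(t)=\lim_{n\to\infty}\frac1n\log\sum_{\bi\in\Sigma_{n,q}}\phi^t(A_\bi)
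\]
exists by submultiplicativity. It is continuous and strictly decreasing, with $P_q(0)\ge0$ and $P_q\le P$, so it has a unique zero $t_q\in[0,s]$.

\begin{theorem}\label{thm:dim}
For Lebesgue almost all $(v_1,\dots,v_k)\in\R^{dk}$, we have $\dim\Lambda=\min\{d,s\}$ and $\dim\Lambda_q=\min\{d,t_q\}$ for every $q$.
\end{theorem}

This is \cite[Theorem 5.2]{KV}, which extends \cite{Fa, So} to compact forward invariant subsets of $\Sigma$, applied to countably many such sets. Our task is therefore to estimate $s-t_q$.

We use two standard properties of Gibbs measures \cite[Chapter 1]{Bo}. The first is the estimate in the proof of Proposition 1.14 there, and the second is a form of the Ruelle--Perron--Frobenius theorem.

\begin{lemma}\label{lem:gibbs}
Let $\mu$ be a Gibbs measure for $\psi$.
\begin{itemize}
\item[a)] There are numbers $\eta_j\to0$ such that for all $n\ge1$ and $j\ge0$, every union $E$ of $n$-cylinders and every finite union $F$ of cylinders,
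\[
|\mu(E\cap\sigma^{-n-j}F)-\mu(E)\mu(F)|\le\eta_j\,\mu(E)\mu(F).
\]
\item[b)] There is a continuous $h>0$ such that $g=\psi h/(h\circ\sigma)$ satisfies $\sum_{i=1}^kg(ix)=1$ for all $x\in\Sigma$ and, with $g_n=\prod_{j=0}^{n-1}g\circ\sigma^j$,
\[
\mu[\bi\,\bj]=\int_{[\bj]}g_{|\bi|}(\bi x)\,d\mu(x)\quad\text{for all finite words }\bi,\bj.
\]
\end{itemize}
\end{lemma}

For a Bernoulli measure one simply takes $\eta_j=0$ and $h=1$. In general, with $C=1+\eta_0$ and $\beta=\max g<1$, and with $E,F$ as in a), the lemma gives
\begin{equation}\label{eq:upper}
\mu(E\cap\sigma^{-n}F)\le C\mu(E)\mu(F)\qquad\text{and}\qquad\mu[\bi]\le\beta^{|\bi|}.
\end{equation}
By the first of these bounds and Fekete's lemma, the \emph{escape rate}
\[
r_q=-\lim_{n\to\infty}\frac1n\log\sum_{\bi\in\Sigma_{n,q}}\mu[\bi]
\]
exists. The next statement is due to Ferguson and Pollicott \cite{FP}; we prove it directly.

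\begin{proposition}\label{prop:escape}
For a Gibbs measure $\mu$ we have $\theta(\mu)>0$ and $r_q\sim\theta(\mu)\mu(U_q)$.
\end{proposition}

\begin{proof}
Let $q$ be large, and write $U=U_q$, $u=\mu(U)$ and $\theta=\theta(\mu)$. Let $S_n$ be the union of the cylinders $[\bi]$ with $\bi\in\Sigma_{n,q}$, and let $S_n=\Sigma$ for $n\le0$. The numbers $b_n=\mu(S_n)$ are positive and non-increasing. We will show that
\begin{equation}\label{eq:ratio}
\frac{b_{n-1}}{b_n}=1+(\theta+o(1))u\qquad\text{uniformly in }n\ge3q.
\end{equation}
Since $u\to0$, the formula for $r_q$ follows by taking logarithms and averaging over $n$.

For a given $n$ and $j\ge0$, let $T_j=\sigma^{-j}S_{n-j}$. This is the set of sequences with no copy of $\bq|_q$ inside the positions $j+1,\dots,n$. Thus
\[
T_j\subset T_{j+1},\qquad T_{j+1}\setminus T_j\subset\sigma^{-j}U,\qquad\mu(T_j)=b_{n-j}.
\]

\emph{Step 1: the sequence $b_n$ varies slowly.} For every integer $n$, \eqref{eq:upper} gives
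\[
b_{n-1}-b_n=\mu(T_1\setminus T_0)\le\mu(U\cap T_q)\le Cu\,b_{n-q}.
\]
Adding $q$ consecutive inequalities, we get $b_{n-q}-b_n\le\delta\,b_{n-2q}$, where $\delta=Cqu\le Cq\beta^q\to0$. Once $\delta\le\frac14$, this implies
\[
b_n\ge(1-2\delta)\,b_{n-q}\qquad\text{for all }n.
\]
Indeed, the bound is trivial for $n\le0$, and if it holds for $n-q$, then $b_{n-2q}\le2b_{n-q}$, so it holds for $n$. Using it three times, we find
\begin{equation}\label{eq:slow}
b_{n-j}=(1+o(1))\,b_n\qquad\text{uniformly in $n$ and in }0\le j\le3q.
\end{equation}

\emph{Step 2: short returns.} If $\bq$ is not periodic, put $V=U$ and $\ell=0$. If $\bq$ has least period $\ell$, put $V=U\setminus\sigma^{-\ell}U=U_q\setminus U_{q+\ell}$. In the latter case Lemma \ref{lem:gibbs} b) and the continuity of $g$ give
\[
\frac{\mu(U_{q+\ell})}{u}=\frac1u\int_{U_q}g_\ell(\bq|_\ell\,x)\,d\mu(x)\longrightarrow g_\ell(\bq)=\psi_\ell(\bq),
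\]
and $g_\ell(\bq)<1$. So in both cases $\theta>0$ and $\mu(V)=(\theta+o(1))u$. We claim that
\begin{equation}\label{eq:returns}
\sum_{j=1}^{2q-1}\mu(V\cap\sigma^{-j}U)=o(u).
\end{equation}
The $j$-th term is at most $C\beta^{j/2}u$ by \eqref{eq:upper}, since $V\subset U_{\lceil j/2\rceil}$. Hence it is enough to see that for each fixed $j$ it vanishes when $q$ is large. If $\sigma^j\bq\ne\bq$, then $U\cap\sigma^{-j}U$ is empty for large $q$. If $\sigma^j\bq=\bq$ and $q\ge j$, then $U\cap\sigma^{-j}U=U_{q+j}\subset U_{q+\ell}$, which is disjoint from $V$.

\emph{Step 3: the mass lost in one step.} Let $n\ge3q$. Then $T_1\setminus T_0=U\cap T_1=V\cap T_1$. This set is contained in $V\cap T_{2q}$, and the difference of the two is covered by the sets
\[
(V\cap\sigma^{-j}U)\cap T_{3q},\qquad1\le j<2q.
\]
Each $V\cap\sigma^{-j}U$ is a union of $3q$-cylinders. By \eqref{eq:upper}, \eqref{eq:returns} and \eqref{eq:slow}, the covering sets therefore have total measure $o(u)\,b_{n-3q}=o(u)\,b_n$. Finally, $V$ is a union of $(q+\ell)$-cylinders and $\eta_{q-\ell}\to0$, so Lemma \ref{lem:gibbs} a) and \eqref{eq:slow} give
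\[
\mu(V\cap T_{2q})=(1+o(1))\,\mu(V)\,b_{n-2q}=(\theta+o(1))\,u\,b_n.
\]
Thus $b_{n-1}-b_n=(\theta+o(1))\,u\,b_n$ uniformly in $n\ge3q$, which is \eqref{eq:ratio}.
\end{proof}

To pass from the escape rate to the dimension, let $\mu$ be a Gibbs measure and let $\rho$ be a function on finite words with $c^{|\bi|}\le\rho(\bi)\le2^{-|\bi|}$ for some $c>0$. Define
\begin{equation}\label{eq:fq}
f_q(t)=\limsup_{n\to\infty}\frac1n\log\sum_{\bi\in\Sigma_{n,q}}\mu[\bi]\,\rho(\bi)^{t-s},\qquad t\in\R.
\end{equation}
This function is finite, and convex by H\"older's inequality. Its chords have slope at most $-\log2$, and $f_q(s)=-r_q$. Hence $f_q$ has a unique zero $z_q$, and $0<s-z_q\le r_q/\log2\to0$ for large $q$.

\begin{proposition}\label{prop:chord}
Let $f$ be a function with $f(s)=0$ that is differentiable at $s$. Suppose that on some neighbourhood of $s$ we have $f_q\le f$ for all $q$. Then
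\[
s-z_q\sim-\frac{\theta(\mu)\,\mu(U_q)}{f'(s)}.
\]
\end{proposition}

\begin{proof}
Fix a small $\epsilon>0$ and let $q$ be so large that $s-\epsilon<z_q<s$. By convexity, the slope of the chord of $f_q$ over $[z_q,s]$ lies between the slopes of its chords over $[s-\epsilon,s]$ and $[s,s+\epsilon]$. As $f_q\le f$, this yields
\begin{equation}\label{eq:chord}
\frac{-r_q-f(s-\epsilon)}{\epsilon}\le\frac{-r_q}{s-z_q}\le\frac{f(s+\epsilon)+r_q}{\epsilon}.
\end{equation}
Letting $q\to\infty$ and then $\epsilon\to0$, we see that the middle term tends to $f'(s)$. In particular $f'(s)\le-\log2$, and Proposition \ref{prop:escape} completes the proof.
\end{proof}

\begin{remark}\label{rem:large}
If $s>d$, there is no deficit to estimate. For the Bernoulli measure with weights $e^{-P(d)}|\det A_i|$ we have $P_q(d)=P(d)-r_q$, which is positive for large $q$. The formula of Theorem \ref{thm:dim} then gives $\dim\Lambda_q=\dim\Lambda=d$.
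\end{remark}

\section{Diagonal matrices}\label{sec:diagonal}

Let $A_i=\diag(a^i_1,\dots,a^i_d)$ for all $i$. For a permutation $D=(e_1,\dots,e_d)$ of $\{1,\dots,d\}$ and a matrix $A=\diag(a_1,\dots,a_d)$, put
\[
\phi^t_D(A)=|a_{e_1}|\cdots|a_{e_{j-1}}|\,|a_{e_j}|^{t-j+1}\qquad(j-1\le t\le j,\quad j=1,\dots,d).
\]
Each $\phi_D^t$ is multiplicative, and $\phi^t=\max_D\phi^t_D$ on diagonal matrices. Define $P_D$ and $P_{D,q}$ on $[0,d]$ in the same way as $P$ and $P_q$, using $\phi_D^t$ in place of $\phi^t$. Since $\max_D\phi_D^t$ and $\sum_D\phi^t_D$ agree up to a factor $d!$, we have $P=\max_DP_D$ and $P_q=\max_DP_{D,q}$. All these functions are continuous and strictly decreasing. Writing $t^D_q$ for the zero of $P_{D,q}$, we obtain
\begin{equation}\label{eq:max}
t_q=\max_Dt^D_q.
\end{equation}

Let $\mathcal D$ be the non-empty set of permutations with $P_D(s)=0$. For $D\in\mathcal D$ the numbers $p^D_i=\phi^s_D(A_i)$ add up to $1$. Let $\mu_D$ be the Bernoulli measure with these weights, and put
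\[
Z(D)=\Bigl(-\sum_{i=1}^kp^D_i\log|a^i_{e_m}|\Bigr)^{-1}.
\]

\begin{theorem}\label{thm:diagonal}
Suppose that all the $A_i$ are diagonal. Then for Lebesgue almost all $(v_1,\dots,v_k)\in\R^{dk}$ we have $\dim\Lambda_q=\max_Dt_q^D$ for every $q$, and
\[
\lim_{q\to\infty}\frac{\dim\Lambda-\dim\Lambda_q}{\min_{D\in\mathcal D}Z(D)\,\theta(\mu_D)\,\mu_D(U_q)}=1.
\]
Here $\theta(\mu_D)=1$ if $\bq$ is not periodic, and $\theta(\mu_D)=1-\mu_D[\bq|_\ell]$ if $\bq$ has least period $\ell$.
\end{theorem}

\begin{proof}
The first claim follows from Theorem \ref{thm:dim} and \eqref{eq:max}. For $D\in\mathcal D$, take $\mu=\mu_D$ and $\rho(\bi)=|a^{i_1}_{e_m}\cdots a^{i_n}_{e_m}|$ in \eqref{eq:fq}. Then $f_q=P_{D,q}$ on $[m-1,m]$, so $z_q=t^D_q$ for large $q$. Enlarging the sum in \eqref{eq:fq} to $\Sigma_n$ shows that
\[
f_q(t)\le f(t):=\log\sum_{i=1}^kp_i^D|a^i_{e_m}|^{t-s}\qquad\text{for all }t\in\R.
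\]
Since $f(s)=0$ and $f'(s)=-1/Z(D)$, Proposition \ref{prop:chord} gives
\begin{equation}\label{eq:oneD}
s-t^D_q\sim Z(D)\,\theta(\mu_D)\,\mu_D(U_q).
\end{equation}
If $D\notin\mathcal D$, then $t^D_q$ is at most the zero of $P_D$, which is smaller than $s$ and independent of $q$. Hence $s-t_q=\min_{D\in\mathcal D}(s-t_q^D)$ for large $q$. It remains to take the minimum in \eqref{eq:oneD} over the finite set $\mathcal D$ and apply Theorem \ref{thm:dim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ordered}]
For $D=(d,\dots,1)$ we have $\phi^t(A_\bi)=\phi^t_D(A_\bi)$ for all $\bi$ and all $t\le d$. So $D\in\mathcal D$, $t_q=t^D_q$ and $Z=1/Z(D)$. The K\"aenm\"aki measure is the equilibrium state of the potential $x\mapsto\log p^D_{x_1}$, which is $\mu_D$. The claim is now \eqref{eq:oneD} combined with Theorem \ref{thm:dim}.
\end{proof}

\begin{remark}
The function $f$ above is smooth, so the choice $\epsilon=r_q^{1/2}$ in \eqref{eq:chord} gives $s-t^D_q=Z(D)\,r_q+O(r_q^{3/2})$, where $r_q=-P_{D,q}(s)$. This recovers the error bounds of \cite[Propositions 4.8 and 4.10]{KR}.
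\end{remark}

\section{Strong-Gibbs measures (Theorem \ref{thm:gibbs})}\label{sec:gibbs}

In this section the hypotheses of Theorem \ref{thm:gibbs} are in force. The pressures $P$ and $P_q$ are convex between consecutive integers, but in general not across an integer. The argument of \cite[Section 5]{KR} takes convexity near $s$ for granted, and the following lemma justifies it when $s<d$ is an integer. The lemma is not needed for any other value of $s$. The first half of its proof is an instance of the link between derivatives of the pressure and Lyapunov exponents, compare \cite[Section 4]{KV}.

\begin{lemma}\label{lem:integer}
If $s=m<d$, then $\gamma(\bi)=\alpha_{m+1}(A_\bi)/\alpha_m(A_\bi)$ is bounded away from zero.
\end{lemma}

\begin{proof}
The measure $\mu$ is ergodic by Lemma \ref{lem:gibbs} a). By Kingman's theorem, applied to the functions $\log\phi^j$, the uniformly bounded sequence $\frac1n\log\alpha_j(A_{x|_n})$ converges almost everywhere to a constant $\lambda_j$, for each $j$. For $0<\tau\le n$, \eqref{eq:pressure} and \eqref{eq:semi} give
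\begin{align*}
nP(m+\tau/n)&\le\log K+\log\int\alpha_{m+1}(A_{x|_n})^{\tau/n}\,d\mu(x),\\
nP(m-\tau/n)&\le\log K+\log\int\alpha_m(A_{x|_n})^{-\tau/n}\,d\mu(x).
\end{align*}
As $n\to\infty$, the left sides tend to $\tau P'(m)$ and $-\tau P'(m)$. Adding the two inequalities, we get $\tau(\lambda_m-\lambda_{m+1})\le2\log K$ for every $\tau>0$. Hence $\lambda_m=\lambda_{m+1}$, that is, $\frac1n\log\gamma(x|_n)\to0$ almost everywhere.

Now write $\gamma=\phi^{m-1}\phi^{m+1}/(\phi^m)^2$. The numerator is submultiplicative. By \eqref{eq:semi} and the Gibbs property, $\phi^m(A_{\bi\,\bj})$ is comparable to $\phi^m(A_\bi)\phi^m(A_\bj)$. So there is $L\ge1$ with $\gamma(\bi\,\bj)\le L\gamma(\bi)\gamma(\bj)$ for all $\bi,\bj$. Fix a non-empty word $\bi$. By the ergodic theorem there is $\kappa>0$ such that, for almost every $x$ and all large $n$, the word $x|_n$ contains $N=\lceil\kappa n\rceil$ disjoint copies of $\bi$. Cutting at both ends of each copy, and using $\gamma\le1$ on the other pieces, we obtain $\gamma(x|_n)\le(L^2\gamma(\bi))^N$. Since the left side does not decay exponentially, $\gamma(\bi)\ge L^{-2}$.
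\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gibbs}]
Take $\rho(\bi)=\alpha_m(A_\bi)$ in \eqref{eq:fq}. For $t\in[m-1,m]$ we have $\phi^t=\phi^s\alpha_m^{t-s}$, so $f_q=P_q\le P$ on this interval by \eqref{eq:semi}. In particular $z_q=t_q$ for large $q$. By Proposition \ref{prop:chord} with $f=P$, and Theorem \ref{thm:dim}, it suffices to show that $f_q\le P$ on a neighbourhood of $s$.

If $s$ is not an integer, $[m-1,m]$ is such a neighbourhood. If $s=m$, let $t\in[m,m+1]$. When $m=d$ we have $\phi^d\alpha_d^{t-d}\le|\det|^{t/d}=\phi^t$. When $m<d$, Lemma \ref{lem:integer} shows that $\phi^m\alpha_m^{t-m}$ is at most a constant times $\phi^m\alpha_{m+1}^{t-m}=\phi^t$ on the matrices $A_\bi$. In both cases $f_q(t)\le P(t)$ by \eqref{eq:semi}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo} R.~Bowen, \emph{Equilibrium states and the ergodic theory of Anosov diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.

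\bibitem{BY} L.~Bunimovich and A.~Yurchenko, Where to place a hole to achieve a maximal escape rate, \emph{Israel J. Math.} 182 (2011), 229--252.

\bibitem{DHY} C.~Davis, N.~Haydn and F.~Yang, Escape rate and conditional escape rate from a probabilistic point of view, arXiv:2006.06112.

\bibitem{EL} P.~Erd\H{o}s and L.~Lov\'asz, Problems and results on 3-chromatic hypergraphs and some related questions, in \emph{Infinite and finite sets}, North-Holland, 1975, 609--627.

\bibitem{Fa} K.~J.~Falconer, The Hausdorff dimension of self-affine fractals, \emph{Math. Proc. Cambridge Philos. Soc.} 103 (1988), 339--350.

\bibitem{FJR} A.~Ferguson, T.~Jordan and M.~Rams, Dimension of self-affine sets with holes, arXiv:1206.2219.

\bibitem{FP} A.~Ferguson and M.~Pollicott, Escape rates for Gibbs measures, \emph{Ergodic Theory Dynam. Systems} 32 (2012), 961--988.

\bibitem{FFT} A.~C.~M.~Freitas, J.~M.~Freitas and M.~Todd, The extremal index, hitting time statistics and periodicity, \emph{Adv. Math.} 231 (2012), 2626--2665.

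\bibitem{HY} N.~Haydn and F.~Yang, Local escape rates for $\phi$-mixing dynamical systems, arXiv:1806.07148.

\bibitem{Ka} A.~K\"aenm\"aki, On natural invariant measures on generalised iterated function systems, \emph{Ann. Acad. Sci. Fenn. Math.} 29 (2004), 419--458.

\bibitem{KV} A.~K\"aenm\"aki and M.~Vilppolainen, Dimension and measures on sub-self-affine sets, \emph{Monatsh. Math.} 161 (2010), 271--293.

\bibitem{KL} G.~Keller and C.~Liverani, Rare events, escape rates and quasistationarity: some exact formulae, \emph{J. Stat. Phys.} 135 (2009), 519--534.

\bibitem{KR} H.~Koivusalo and M.~Rams, Dimension of generic self-affine sets with holes, arXiv:1711.06900.

\bibitem{KMS} D.~Kong, C.-Y.~Ma and K.~Simon, Random survivor sets with moving holes in Bedford--McMullen carpets, arXiv:2610.31440.

\bibitem{PY} G.~Pianigiani and J.~A.~Yorke, Expanding maps on sets which are almost invariant: decay and chaos, \emph{Trans. Amer. Math. Soc.} 252 (1979), 351--366.

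\bibitem{Ro} M.~Rosenfeld, Finding lower bounds on the growth and entropy of subshifts over countable groups, arXiv:2204.00394.

\bibitem{So} B.~Solomyak, Measure and dimension for some fractal families, \emph{Math. Proc. Cambridge Philos. Soc.} 124 (1998), 531--546.

\end{thebibliography}

\end{document}
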